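\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\sF{\mathscr{F}}
\newcommand\sH{\mathscr{H}}
\newcommand\sO{\mathscr{O}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The size of the controlling graph]{On the size of the controlling graph of a $p$-adic differential equation}
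\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radii of convergence of a differential equation of rank~$r$ on a Berkovich curve are controlled by a locally finite graph. We find the optimal bound for the number of end points of this graph, and a bound polynomial in~$r$ for its number of vertices, with no hypothesis on the exponents. On a projective curve of genus $g\ge 2$, the largest possible number of end points outside the skeleton is exactly $r(r+1)(g-1)$. We also show that the partial heights of the convergence Newton polygon are in general neither super-harmonic nor monotone. In our proofs, super-harmonicity is replaced by a description of the non-solvable radii as Lyapunov exponents.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite morphism of Berkovich curves usually fails to be a local isomorphism on a set much larger than its set of critical points, and it is natural to ask how complicated this set can be. Faber bounded its number of connected components for rational functions \cite{Fab}, and Bojkovi\'c and Poineau extended the bound to morphisms of finite curves \cite{BP}. In characteristic~$0$, this problem is part of a problem on differential equations. If $f$ is finite and \'etale, the radii of convergence of $f_*\sO$ record how the preimages of discs break into pieces, and so they encode the radial structure of the ramification locus found by Temkin (see \cite{Tem,Push,BB}). The general problem is to find out how complicated the radii of an arbitrary differential equation can be, once its rank and the underlying curve are fixed.

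Let $X$ be a projective or wide open curve over an algebraically closed complete non-archimedean field of characteristic~$0$, let $\Gamma_X$ be its minimal skeleton, and let $\sF$ be a vector bundle of rank~$r$ with connection on~$X$. Following Baldassarri \cite{Bal}, one attaches to~$\sF$ its radii of convergence $R_1\le\dots\le R_r$, which are functions on~$X$. By the finiteness theorem of Pulita, Poineau--Pulita and Kedlaya \cite{PP1,PP2,Ked15}, they are locally constant outside a locally finite graph $\Gamma(\sF)\supseteq\Gamma_X$, the \emph{controlling graph}.

The size of this graph was studied by Poineau and Pulita in \cite{PP4}. If the partial heights $R_1\cdots R_i$ are super-harmonic outside~$\Gamma_X$, then every vertex of $\Gamma(\sF)$ uses up part of a fixed total mass, and a bound follows. This is the case for $i=1$. On a projective curve of genus~$g\ge1$, they deduce that the graph of the first radius has at most $4(g-1)r\max(r-1,2)$ more vertices than~$\Gamma_X$. For $i>1$, they prove super-harmonicity outside an exceptional set, and they obtain less explicit bounds by estimating the size of that set. At the exceptional points, super-harmonicity is known under cohomological hypotheses, which $p$-adic Liouville exponents can violate \cite{PP5}. Kedlaya proved a weaker property, the monotonicity of the partial heights, in residue characteristic~$0$, and expressed the hope that it would also hold in residue characteristic $p>0$ \cite[Section~6]{Ked16}. As far as we know, neither property had been decided in general, and the optimal bound was not known.

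\smallskip

We first show that both properties are false. For every prime~$p$, Theorem~\ref{thm:counter} gives an algebraic equation of rank~$3$ over~$\Q_p$, an inhomogeneous Hermite equation, whose total height is neither super-harmonic nor monotone. We then prove a substitute that holds for all equations (Theorem~\ref{thm:minorant}): the function $-\log(R_1\cdots R_i)$ has a subharmonic minorant which is equal to it on the skeleton and wherever $R_i$ is non-solvable.

This is enough to bound the controlling graph. Let $g$ be the genus of~$X$ and let $e^0$ be its number of open ends. Put
\[
B=\frac{r(r+1)}2\,(2g-2+e^0)+\sum_{i=1}^r\Irr_i(\sF),
\]
where $\Irr_i(\sF)$ is the sum over the open ends of the $i$ largest slopes of~$\sF$; it is zero for regular singularities. Our main result, Theorem~\ref{thm:main}, says that $\Gamma(\sF)$ has at most $B$ end points outside~$\Gamma_X$, and at most $(2r+1)B$ vertices besides those of~$\Gamma_X$. It treats all the radii at once and makes no assumption on the exponents. By Theorem~\ref{thm:optimal}, the first bound is attained in every rank. In particular, on each projective curve of genus $g\ge2$, the maximal number of end points outside the skeleton is exactly $r(r+1)(g-1)$.

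\smallskip

Section~\ref{sec:prelim} fixes the notation and states the known results that we use. Section~\ref{sec:main} begins with the counterexample, then treats discs, and ends with the global theorems. The main tool is Theorem~\ref{thm:lyapunov}, which expresses the product of the first $i$ radii, when they are non-solvable, through the growth of the $i\times i$ minors of the Taylor coefficients of a fundamental solution. These minors are analytic functions, and this is the source of subharmonicity. For $i=1$, the formula is classical and was used in this way in \cite{PPpot}. For small radii, there is a related statement on singular values in \cite[Section~6.7]{Ked10}. The idea that sums of Lyapunov exponents are subharmonic is borrowed from the complex setting (see \cite{CS}), and the quotient seminorm in the proof of Lemma~\ref{lem:pure} is a device of Robba \cite{Rob}.

\section{Finite curves and radii of convergence}\label{sec:prelim}

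Let $k$ be an algebraically closed field of characteristic~$0$, complete for a non-trivial non-archimedean absolute value, with residue characteristic $p\ge0$. Put $\omega=|p|^{1/(p-1)}$ if $p>0$, and $\omega=1$ if $p=0$. The norm of a vector or a matrix is the largest absolute value of its entries.

In the proofs, we assume that $k$ is spherically complete and that $|k|=\R_{\ge0}$, so that all points of curves have type~1 or~2. By Remark~\ref{rem:basechange}, this does not restrict the generality of our bounds.

\subsection{Finite curves}

\subsubsection{Skeleta}

Let $\overline X$ be a smooth connected projective $k$-analytic curve of genus~$g$. Let $X$ be the complement in~$\overline X$ of $e^0$ pairwise disjoint closed discs and rational points. In the terminology of \cite{BP}, $X$ is a connected finite curve without boundary, with $e^0$ open ends. We always assume that
\[
\kappa:=2g-2+e^0\ge0,
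\]
which only excludes the projective line, the affine line and the open disc.

Let $\Gamma_X$ be the set of points of~$X$ that lie in no open disc. It is a non-empty connected graph with $e^0$ open ends, and $X\setminus\Gamma_X$ is a disjoint union of open discs. We denote by $V_X$ the finite set of points of~$\Gamma_X$ that have positive genus or valence different from~$2$.

By a \emph{skeleton}, we mean the union~$\Gamma$ of~$\Gamma_X$ and a locally finite family of segments, each joining a point of type~2 to~$\Gamma_X$. An end point of~$\Gamma$ is called \emph{new} if it does not lie in~$\Gamma_X$. For $x\in\Gamma$, we set
\[
K_\Gamma(x)=2g(x)-2+\val_\Gamma(x),
\]
where $g(x)$ is the genus of~$x$. This number is $-1$ at the new end points and is non-negative elsewhere. If $\Gamma$ has finitely many new end points, then $\sum_xK_\Gamma(x)=\kappa$. We write $K$ for the function $K_{\Gamma_X}$, extended by~$0$ to~$X$.

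For a branch~$b$ at a point~$x$, we denote by $\partial_bu(x)$ the slope of a function~$u$ along~$b$, oriented away from~$x$. The sum of these slopes over all branches is denoted by $\Delta u(x)$, and the sum over the branches contained in~$\Gamma$ by $\Delta_\Gamma u(x)$. If $u$ is convex near an open end~$v$ of~$\Gamma$, then its slope in the direction of~$v$ has a limit $\sigma_v(u)\in\R\cup\{+\infty\}$.

\begin{lemma}\label{lem:mass}
Let $\Gamma$ be a skeleton with finitely many new end points. Let $T\subset\Gamma$ be a non-empty finite set containing all the points of valence different from~$2$. Let $u$ be a continuous function on~$\Gamma$ which is convex on each component of $\Gamma\setminus T$ and has finite slopes at the points of~$T$. Then
\[
\sum_{x\in T}\Delta_\Gamma u(x)\le\sum_v\sigma_v(u).
\]
\end{lemma}

\begin{proof}
A component of $\Gamma\setminus T$ with both extremities in~$T$ contributes two slopes to the left-hand side, and their sum is at most~$0$ by convexity. A component joining a point of~$T$ to an open end~$v$ contributes one slope, which is at most $\sigma_v(u)$.
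\end{proof}

\subsubsection{Subharmonic functions on discs}

We identify each component~$D$ of $X\setminus\Gamma_X$ with the open unit disc, and we denote by $\rho(x)$ the radius of a point $x\in D$. We put $\rho=1$ on~$\Gamma_X$. A segment in~$D$ is \emph{ascending} if $\rho$ increases along it; its length~$\ell$ is then the variation of $\log\rho$. A point of type~2 of~$D$ has one ascending branch, the \emph{upper} branch. The others are its \emph{lower} branches.

\begin{definition}
A real function~$u$ on the set of points of type~2 of~$D$ is \emph{subharmonic} if
\begin{equation}\label{eq:submean}
\sum_{j=0}^m\frac{u(y_j)-u(x)}{\ell([x,y_j])}\ge0
\end{equation}
whenever $y_0$ lies above~$x$ and $y_1,\dots,y_m$ $(m\ge0)$ lie below~$x$ in distinct branches.
\end{definition}

The cases $m=0$ and $m=1$ say that $u$ is non-decreasing and convex along ascending segments. In particular, $u$ is continuous along segments and has finite slopes. Given this, \eqref{eq:submean} amounts to the inequality $\sum_b\partial_bu(x)\ge0$ for every finite set of branches containing the upper one. Hence $\log|f|$ is subharmonic for every non-zero $f\in\sO(D)$.

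Inequality \eqref{eq:submean} bounds $u(x)$ by a weighted average of the $u(y_j)$. It is therefore preserved by finite maxima, and by upper limits of sequences when these are finite.

\subsection{Radii of convergence}

\subsubsection{Definitions}

Let $\sF$ be a \emph{differential equation} on~$X$, that is, a vector bundle with connection, of rank $r\ge1$. Let $x\in X$. Choose a complete extension~$k'$ of~$k$ and a $k'$-rational point~$\tilde x$ over~$x$. Identify the component of $X_{k'}\setminus\Gamma_{X_{k'}}$ that contains~$\tilde x$ with the open unit disc centred at~$\tilde x$. The radius $R_i(x)$ is the largest $R\in(0,1]$ such that $\sF$ has at least $r-i+1$ independent horizontal sections on the open subdisc of centre~$\tilde x$ and radius~$R$. It does not depend on the choices. We put
\[
h_i=-\log(R_1\cdots R_i),\qquad h_0=0.
\]
Thus $0=h_0\le h_1\le\dots\le h_r$. Super-harmonicity of the $i$-th partial height at a point $x\notin\Gamma_X$ is the inequality $\Delta h_i(x)\ge0$. Monotonicity means that $h_i$ is non-decreasing along ascending segments.

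The index~$i$ is \emph{non-solvable}, \emph{solvable} or \emph{over-solvable} at~$x$ according as $R_i(x)$ is smaller than, equal to or larger than $\rho(x)$. We denote by $c(x)$ the number of non-solvable indices. If $i$ is over-solvable at~$x$, it follows from the definition that $R_i$ is constant on the open disc of radius $R_i(x)$ containing~$x$.

The \emph{controlling graph} $\Gamma(\sF)$ is the complement of the union of the open discs of~$X$ on which all the radii are constant.

\begin{theorem}[\cite{PP1,PP2,Ked15}]\label{thm:finiteness}
The radii are continuous, $\Gamma(\sF)$ is a skeleton, and the $h_i$ are piecewise affine on it, with a locally finite set of breaks. If $i=r$, or if $R_i<R_{i+1}$ along a branch~$b$, then $\partial_bh_i\in\Z$.
\end{theorem}

For a branch~$b$, let $J_b$ be the set made of $0$, $r$ and the indices~$i$ such that $R_i<R_{i+1}$ along~$b$. The function $i\mapsto\partial_bh_i$ takes integer values on~$J_b$ and is affine between consecutive elements of~$J_b$. It follows that
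\begin{equation}\label{eq:half}
\sum_{i\le j}\partial_bh_i\in\tfrac12\Z\qquad(j\in J_b).
\end{equation}
If $b$ is a branch at~$x$, the function~$c$ is constant along~$b$ near~$x$, the point~$x$ itself being excluded. We denote its value by~$c_b$. We have $c_b\ge c(x)$, and both numbers belong to~$J_b$.

\begin{definition}
A \emph{new vertex} of $\Gamma(\sF)$ is a point of $\Gamma(\sF)\setminus V_X$ whose valence is not~$2$, or at which some $h_i$ is not affine along $\Gamma(\sF)$.
\end{definition}

Each $h_i$ is convex along the skeleton of a boundary annulus \cite[Theorem~11.3.2]{Ked10}. We may therefore put
\[
\Irr_i(\sF)=\sum_v\sigma_v(h_i),
\]
where $v$ runs through the open ends of~$X$. If $v$ is a puncture at which $\sF$ is meromorphic, then $\sigma_v(h_i)$ is the sum of the $i$ largest formal slopes \cite[Section~6]{Ked16}. In particular, it is zero at a regular singularity, and it is at most $i(m-1)$ if the connection has a pole of order at most $m\ge1$.

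\begin{remark}\label{rem:basechange}
Let $k'$ be a complete algebraically closed extension of an arbitrary field~$k$ as above. The radii of $\sF_{k'}$ are the pull-backs of those of~$\sF$. The projection $X_{k'}\to X$ has a canonical section, which is isometric, and the rest of each fibre is a union of open discs. This section identifies $\Gamma(\sF)$ with $\Gamma(\sF_{k'})$, together with the functions~$h_i$. The numbers of end points and vertices can thus be computed over~$k'$.
\end{remark}

\subsubsection{The Laplacian on a skeleton}

Let $\Gamma$ be a skeleton, and let $x\mapsto x_\Gamma$ be the retraction onto it. The radii relative to~$\Gamma$ are the functions $\min(1,R_j(x)/\rho(x_\Gamma))$. We denote by $h_{\Gamma,i}$ the corresponding analogues of the~$h_i$, so that $h_{\Gamma_X,i}=h_i$.

\begin{theorem}\label{thm:skeleton}
If $x\in\Gamma$ and $K_\Gamma(x)\ge0$, then $\Delta h_{\Gamma,i}(x)\ge-iK_\Gamma(x)$ for every~$i$.
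\end{theorem}

This is \cite[Theorem~3]{PP4}; see also \cite[Theorem~5.3.6]{Ked15}. The technical condition (TR) that appears in \cite{PP4} was removed in \cite{Push}.

\subsubsection{Generic solutions}

Let $x$ be a point of type~2 of the affine line, of radius~$\rho$, and put $\sH=\sH(x)$. The derivation $\partial=d/dt$ of~$\sH$ satisfies $|\partial^nf/n!|\le\rho^{-n}|f|$. Given a system $Y'=GY$ with $G\in M_r(\sH)$, define matrices~$G_n$ by
\begin{equation}\label{eq:Gn}
G_0=I,\qquad(n+1)G_{n+1}=G_n'+G_nG.
\end{equation}
The \emph{generic solution} with initial value $v\in\sH^r$ is the series $\sum_nG_nv\,s^n$. The \emph{spectral radii} of the system are defined from the generic solutions in the same way as the~$R_j$, but are truncated at~$\rho$. For an equation on the open unit disc, the generic solutions are the solutions at the canonical $\sH$-rational point over~$x$, and the spectral radii are the numbers $\min(R_j(x),\rho)$.

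\begin{theorem}\label{thm:local}
\begin{itemize}
\item[(a)] After a change of basis over~$\sH$, the system is a direct sum of systems indexed by numbers $R\le\rho$, where all the spectral radii of the summand of index~$R$ are equal to~$R$. If $R<\rho$, every non-zero generic solution of that summand has radius of convergence~$R$.
\item[(b)] The spectral radii of a block triangular system are those of its diagonal blocks. If $r=1$ and $|G|>1/\rho$, then the spectral radius is $\omega/|G|$.
\item[(c)] Consider an equation of rank~$r$ on an open disc. Assume that, along the germ of segment at the boundary, its first $c$ spectral radii are constant and smaller than~$\rho$, and the others are equal to~$\rho$. Then it has $r-c$ independent horizontal sections on the disc.
\end{itemize}
\end{theorem}

Part~(a) is Robba's decomposition; see \cite[Theorems~10.6.2 and~11.9.2]{Ked10} or \cite[Section~3]{PP3}. For~(b), see \cite[Definition~9.8.1 and Corollary~6.5.4]{Ked10}. For~(c), the solvable part splits off over the disc by \cite[Theorem~12.4.1]{Ked10}, and it is trivial by Dwork's transfer theorem \cite[Theorem~9.6.1]{Ked10}.

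\section{Size of the controlling graph}\label{sec:main}

\subsection{Failure of super-harmonicity}

Assume that $p>0$. We start from the Hermite operator, which has a solvable radius with a prescribed exponent~$\lambda$. When $\lambda$ is a Liouville number, small divisors stop the solution of an inhomogeneous equation at a radius where nothing happens to the spectral radii.

For every $\tau\in(0,1)$, there exists $\lambda\in\Z_p$ such that
\begin{equation}\label{eq:type}
\liminf_{n\to\infty}|n+\lambda|^{1/n}=\tau.
\end{equation}
Indeed, write $\tau=|p|^\theta$. Starting from a large integer~$m_1$, put $n_j=p^{m_1}+\dots+p^{m_j}$ and $m_{j+1}=\lceil\theta n_j\rceil$, and let $\lambda=-\lim n_j$. For $n_j\le n<n_{j+1}$, the $p$-adic valuation of $n+\lambda$ is at most $m_{j+1}$, with equality for $n=n_j$. This gives \eqref{eq:type}. Note that \eqref{eq:type} forces $\lambda\notin\Z$.

\begin{theorem}\label{thm:counter}
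Let $a\in k$ with $|a|>1$, let $\tau\in(|a|^{-1},1)$, and let $\lambda\in\Z_p$ satisfy \eqref{eq:type}. Let $\sF$ be the equation of rank~$3$ on $X=\PP^1\setminus\{a,\infty\}$ whose horizontal sections are the triples $(y,y',z)$ such that
\[
-y''+ty'+\lambda y=\frac z{a-t},\qquad z'=0.
\]
At every point~$x$ with $1<|t(x)|<|a|$, we have
\[
R_1(x)=\frac{\omega}{|a|\,|t(x)|},\qquad R_2(x)=\frac{|t(x)|}{|a|},\qquad R_3(x)=\max\Big(\frac{|t(x)|}{|a|},\tau\Big).
\]
In particular, the boundary point~$x_0$ of the disc $\{|t|\le\tau|a|\}$ lies outside~$\Gamma_X$, we have $\Delta h_3(x_0)=-1$, and $h_3$ is strictly decreasing along the ascending segment from~$x_0$ to~$\Gamma_X$.
\end{theorem}

\begin{proof}
The disc $\{|t|<|a|\}$ is a component of $X\setminus\Gamma_X$. Hence the~$R_j$ on it are the radii in the coordinate~$t$, truncated at~$|a|$ and divided by~$|a|$. Put $L=t\partial+\lambda-\partial^2$. We work over an arbitrary complete extension of~$k$.

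Let us first consider the discs $\{|t|<R\}$ with $1<R\le|a|$. The Hermite polynomials
\[
H_n=e^{-\partial^2/2}\,t^n=\sum_j(-1)^j\binom n{2j}(2j-1)!!\;t^{n-2j}
\]
are monic, have integer coefficients, and satisfy $LH_n=(n+\lambda)H_n$. They form an orthogonal basis for each Gauss norm of radius $\xi\ge1$, and $H_n$ has norm~$\xi^n$. The functions on $\{|t|<R\}$ are therefore the series $\sum c_nH_n$ with $|c_n|\xi^n\to0$ for all $\xi<R$.

Since $t^n$ is the sum of $H_n$ and an integral combination of $H_0,\dots,H_{n-1}$, we have $1/(a-t)=\sum g_nH_n$ with $|g_n|=|a|^{-n-1}$. The only possible solutions are thus
\[
y=z\sum_n\frac{g_n}{n+\lambda}H_n.
\]
By \eqref{eq:type}, the space of horizontal sections on $\{|t|<R\}$ has dimension~$1$ if $R\le\tau|a|$, and dimension~$0$ otherwise.

Now let $t_0$ be a rational point with $1<|t_0|<|a|$, and put $D_0=\{|t-t_0|<|t_0|\}$. The series
\[
w=\sum_{j\ge0}(-1)^j\binom{-\lambda}{2j}(2j-1)!!\;t^{-2j}
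\]
has coefficients in~$\Z_p$, so it defines an invertible function on $\{|t|>1\}$. Since $\lambda\in\Z_p$, the function $\varphi=(t/t_0)^{-\lambda}w$ is analytic and invertible on~$D_0$. Comparing coefficients gives $L\varphi=0$. The function $\psi=\varphi'/\varphi=-\lambda/t+w'/w$ is analytic on the annulus $C=\{1<|t|<|a|\}$ and satisfies $|\psi|\le1/|t|$. We have
\[
L=(t-\psi-\partial)(\partial-\psi).
\]
For the Gauss norm of radius $\xi\in(1,|a|)$, the unit $t-\psi$ of $\sO(C)$ has norm~$\xi$, whereas $\partial$ has norm at most~$1/\xi$. Hence $t-\psi-\partial$ is invertible on $\sO(C)$, by a geometric series. Let $\eta\in\sO(C)$ be the solution of $(t-\psi-\partial)\eta=1/(a-t)$. Then
\[
(y,z)=(\varphi,0)\qquad\text{and}\qquad(y,z)=\Big(\varphi\int\frac\eta\varphi,\;1\Big)
\]
are two independent solutions on~$D_0$.

A third solution at~$t_0$ is given by $z=0$ and $y=\varphi\int\varphi^{-2}e^{(t^2-t_0^2)/2}$. Put $s=t-t_0$. The series $e^{t_0s}$ has radius $\omega/|t_0|$, and $e^{s^2/2}$ has radius at least~$\omega$. So the third solution has radius $\omega/|t_0|$, which gives~$R_1$. Finally, the open discs of centre~$t_0$ and radius $R>|t_0|$ are the discs $\{|t|<R\}$ considered above. This gives $R_2$ and~$R_3$.

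It follows that, on~$C$, the function~$h_3$ is equal to $-\log\max(|t|,\tau|a|)$ up to an additive constant. The last assertions are now clear.
\end{proof}

\begin{remark}
With $a=1/p$, the equation is defined over~$\Q_p$. Adding trivial summands gives examples in every rank $r\ge3$. If $\tau\notin|p|^{\Q}$, then $x_0$ has type~3 over~$\mathbb C_p$. So the radii of an algebraic equation may break at a point of type~3; compare the formulation of the finiteness theorem in \cite[Section~5]{Ked16}.
\end{remark}

\subsection{Differential equations on discs}

Given a system $Y'=GY$ and the matrices \eqref{eq:Gn}, let $A_N$ be the matrix with $r$ columns and $r(N+1)$ rows obtained by stacking $G_0,\dots,G_N$. Let $\delta_{i,N}$ be the largest absolute value of an $i\times i$ minor of~$A_N$, and put $\delta_{0,N}=1$. A non-zero minor of size $i-1<r$ can be bordered by a row of $G_0=I$ without changing its absolute value. Hence
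\begin{equation}\label{eq:increasing}
1=\delta_{0,N}\le\delta_{1,N}\le\dots\le\delta_{r,N}.
\end{equation}

In the next three lemmas, $\sH$ is the completed residue field of the Gauss point, so that $\rho=1$, and $G\in M_r(\sH)$. For $v\in\sH^r$, put
\[
\|v\|_N=|A_Nv|=\max_{n\le N}|G_nv|,\qquad m_N=\inf_{|v|=1}\|v\|_N\ge1.
\]
By the theory of elementary divisors over the valuation ring of~$\sH$, the infimum is attained, the matrix~$A_N$ has a left inverse of norm $1/m_N$, and $\delta_{i,N}\ge m_N^i$.

\begin{lemma}\label{lem:supermult}
For all $M,N\ge0$ and all $v\in\sH^r$, we have $\|v\|_{N+M}\ge m_M\|v\|_N$.
\end{lemma}

\begin{proof}
Write $I=\sum_{n\le M}P_nG_n$ with $|P_n|\le1/m_M$. The operator $\mathcal D(H)=H'+HG$ on matrices satisfies $\mathcal D(PH)=P'H+P\mathcal D(H)$ and $\mathcal D^n(I)=n!\,G_n$. Applying $\mathcal D^l/l!$, we get
\[
G_l=\sum_{n\le M}\sum_{j\le l}\binom{n+j}j\frac{\partial^{\,l-j}P_n}{(l-j)!}\,G_{n+j}.
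\]
Hence $|G_lv|\le\|v\|_{l+M}/m_M$ for every~$l$.
\end{proof}

\begin{lemma}\label{lem:pure}
If every non-zero generic solution has radius of convergence at most~$R$, then $\liminf m_N^{1/N}\ge1/R$.
\end{lemma}

\begin{proof}
Assume that $\liminf m_N^{1/N}<\nu<1/R$. Then the positive sequence $m_N\nu^{-N}$ has infimum~$0$. So there are infinitely many~$N$ such that $m_N\nu^{-N}\le m_n\nu^{-n}$ for all $n\le N$. For each such~$N$, choose $v_N$ with $|v_N|=1$ and $\|v_N\|_N=m_N$. By Lemma~\ref{lem:supermult},
\begin{equation}\label{eq:slow}
|G_nv_N|\le\|v_N\|_n\le\frac{m_N}{m_{N-n}}\le\nu^n\qquad(n\le N).
\end{equation}

For a row vector~$e$, put
\[
q_N(e)=\inf\Big\{\max_{n\le N}|a_n|\nu^n\;:\;e=\sum_{n\le N}a_nG_n\Big\},
\]
where the $a_n$ are row vectors. The $q_N$ form a non-increasing sequence of seminorms. Let $q$ be its limit. By \eqref{eq:slow}, we have $|ev_N|\le q_N(e)$ for the integers~$N$ chosen above. Some row~$e$ of the identity matrix satisfies $|ev_N|=1$ for infinitely many of them, and then $q(e)\ge1$.

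The quotient of the space of row vectors by the kernel of~$q$ is thus a non-zero normed space of finite dimension over the complete field~$\sH$. It has a non-zero continuous linear form. In other words, there exist $v\ne0$ and a constant~$C$ such that $|ev|\le Cq(e)$ for all~$e$. Every row~$e$ of~$G_n$ satisfies $q(e)\le\nu^n$, so $|G_nv|\le C\nu^n$ for all~$n$. The generic solution with initial value~$v$ has radius at least $1/\nu>R$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $S_1\le\dots\le S_r\le1$ be the spectral radii of the system. For every~$i$, we have
\[
\liminf_{N\to\infty}\frac1N\log\delta_{i,N}\ge-\log(S_1\cdots S_i).
\]
\end{lemma}

\begin{proof}
A change of basis $P\in GL_r(\sH)$ replaces $G_n$ by
\[
\sum_{j\le n}\frac{\partial^{\,n-j}P}{(n-j)!}\,G_jP^{-1}.
\]
So it replaces $A_N$ by $UA_NP^{-1}$, for a matrix~$U$ with $|U|\le|P|$. By the Cauchy--Binet formula, applied to this change of basis and to its inverse, $\delta_{i,N}$ changes by a factor bounded above and below independently of~$N$.

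We may therefore assume that $G$ is block diagonal, as in Theorem~\ref{thm:local}~(a). For the block of index~$R$, we have $\liminf m_N^{1/N}\ge1/R$. This follows from Lemma~\ref{lem:pure} if $R<1$, and it is trivial if $R=1$. Let $i_R$ be the number of $j\le i$ such that $S_j=R$. Then $\delta_{i,N}$ is at least the product, over the blocks, of their numbers $\delta_{i_R,N}\ge m_N^{i_R}$. The result follows.
\end{proof}

Now let $D$ be a component of $X\setminus\Gamma_X$, identified with the open unit disc. Since $k$ is spherically complete, $\sF$ is free on~$D$ by \cite{Laz}. It is given by a system $Y'=GY$ with $G\in M_r(\sO(D))$. The entries of the~$G_n$ belong to $\sO(D)$, and $\delta_{i,N}$ is a function on~$D$.

\begin{theorem}\label{thm:lyapunov}
For $x\in D$ of type~2, put
\[
u_i(x)=\limsup_{N\to\infty}\frac1N\log\delta_{i,N}(x).
\]
The function $u_i$ is subharmonic on~$D$, and
\[
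h_{\min(i,c(x))}(x)\le u_i(x)\le h_i(x).
\]
If $i$ is non-solvable at~$x$, then the upper limit is a limit, and it is equal to $h_i(x)$.
\end{theorem}

\begin{proof}
Fix~$x$, and write $R_j=R_j(x)$ and $\rho=\rho(x)$. Choose a basis $v_1,\dots,v_r$ of $\sH(x)^r$ such that the generic solution with initial value~$v_j$ converges for $|s|<R_j$. For every $\eps>0$, we have $|G_nv_j|=O(e^{\eps n}R_j^{-n})$.

Let $\mu$ be an $i\times i$ minor of~$A_N$ whose rows come from $G_{n_1},\dots,G_{n_i}$, with $n_1\ge\dots\ge n_i$. Expand it in the basis $(v_j)$. Since $R_1\le\dots\le R_r\le1$, the rearrangement inequality gives
\begin{equation}\label{eq:upper}
\log|\mu(x)|\le-\sum_{j\le i}n_j\log R_j+o(N),
\end{equation}
uniformly in~$\mu$. As $n_j\le N$, we deduce that $u_i(x)\le h_i(x)$.

Assume that $i$ is non-solvable at~$x$, so that the numbers $\lambda_j=\log(\rho/R_j)$ are positive for $j\le i$. An affine change of coordinate sends~$x$ to the Gauss point. It multiplies $G_n$ by the $n$-th power of a constant of absolute value~$\rho$, and it divides the spectral radii by~$\rho$. By Lemma~\ref{lem:lower}, there is for each~$N$ a minor~$\mu_N$ of~$A_N$, with indices $n_1\ge\dots\ge n_i$ depending on~$N$, such that
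\begin{equation}\label{eq:lower}
\log|\mu_N(x)|+\sum_{j\le i}n_j\log\rho\ge N\sum_{j\le i}\lambda_j-o(N).
\end{equation}
By \eqref{eq:upper}, the left-hand side is at most $\sum_jn_j\lambda_j+o(N)$. Hence $\sum_j(N-n_j)\lambda_j=o(N)$. Since the $\lambda_j$ are positive, we have $n_j=N-o(N)$ for all~$j$. Inserting this in \eqref{eq:lower}, we get
\[
\log|\mu_N(x)|\ge Nh_i(x)-o(N).
\]
This proves the last assertion. The lower bound for $u_i(x)$ in general follows from it and from \eqref{eq:increasing}.

Finally, $\frac1N\log\delta_{i,N}$ is a finite maximum of functions $\frac1N\log|\mu|$ with $\mu\in\sO(D)$ non-zero. It is therefore subharmonic, and so is the finite upper limit~$u_i$.
\end{proof}

The next lemma shows that every new end point is detected by a non-solvable index.

\begin{lemma}\label{lem:end}
Let $x$ be a new end point of $\Gamma(\sF)$, and let $b$ be its upper branch. Then $\partial_bh_i(x)\ge0$ for all $i\le c_b$, and $\partial_bh_i(x)\ge1$ for some~$i$ with $1\le i\le c_b$.
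\end{lemma}

\begin{proof}
For $i\le c_b$, we have $h_i=u_i$ along~$b$, so $\partial_bh_i(x)\ge0$. Assume that all these slopes vanish; this includes the case $c_b=0$.

Let $D'$ be an open disc containing~$x$, with boundary point~$x'$ on~$b$. If $x'$ is close enough to~$x$, then $D'\cap\Gamma(\sF)=[x,x')$, the first $c_b$ radii are constant on this segment, and $c=c_b$ on $(x,x')$. The first $c_b$ radii are then constant on~$D'$, since they factor through the retraction onto $\Gamma(\sF)$. By Theorem~\ref{thm:local}~(c), the equation has $r-c_b$ independent horizontal sections on~$D'$. The other radii are thus at least $\rho(x')$ on~$D'$, so they are constant on~$D'$ as well. This contradicts the fact that $x\in\Gamma(\sF)$.

Hence $\partial_bh_i(x)>0$ for some $i\le c_b$. Since $c_b\in J_b$, and the slopes are affine in~$i$ between consecutive elements of~$J_b$, we may take $i\in J_b$. The slope is then an integer.
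\end{proof}

\subsection{Main results}

We define $u_i$ on all points of type~2 of~$X$ by using Theorem~\ref{thm:lyapunov} on each component of $X\setminus\Gamma_X$, and by putting $u_i=h_i$ on~$\Gamma_X$.

\begin{theorem}\label{thm:minorant}
The function~$u_i$ is continuous along segments and satisfies $u_i\le h_i$. Equality holds on~$\Gamma_X$ and at every point where $i$ is non-solvable. For every skeleton~$\Gamma$ and every $x\in\Gamma$, we have
\[
\Delta_\Gamma u_i(x)+iK(x)\ge0.
\]
\end{theorem}

\begin{proof}
Outside~$\Gamma_X$, everything follows from Theorem~\ref{thm:lyapunov}. Let $x\in\Gamma_X$ and put $j=\min(i,c(x))$. Since the solvable radii at~$x$ are equal to~$1$, we have $h_j(x)=h_i(x)=u_i(x)$.

Along every branch~$b$ at~$x$, we have $c_b\ge c(x)$, and hence $h_j\le u_i\le h_i$ near~$x$. So $u_i$ is continuous at~$x$ along~$b$. It is convex or piecewise affine along~$b$, so it has a slope there. This slope is finite and satisfies $\partial_bu_i(x)\ge\partial_bh_j(x)$.

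If $b$ is not contained in~$\Gamma$, it points into a component of $X\setminus\Gamma_X$. Then $h_j=u_j$ along~$b$ near~$x$, and so $\partial_bh_j(x)\le0$. Using Theorem~\ref{thm:skeleton} for~$\Gamma_X$, we obtain
\[
\Delta_\Gamma u_i(x)\ge\Delta_\Gamma h_j(x)\ge\Delta h_j(x)\ge-jK(x)\ge-iK(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $\sF$ be a differential equation of rank~$r$ on~$X$, and assume that
\[
B=\frac{r(r+1)}2\,\kappa+\sum_{i=1}^r\Irr_i(\sF)
\]
is finite. Then:
\begin{itemize}
\item[(i)] $\Gamma(\sF)$ has at most $B$ new end points;
\item[(ii)] $\Gamma(\sF)$ has at most $(2r+1)B$ new vertices;
\item[(iii)] if all the partial heights are super-harmonic outside~$\Gamma_X$, then $\Gamma(\sF)$ has at most $2B$ new vertices.
\end{itemize}
\end{theorem}

\begin{proof}
Put $B_i=i\kappa+\Irr_i(\sF)$, so that $B=\sum_iB_i$. Let $\Gamma$ be a skeleton with finitely many new end points. Let $T\subset\Gamma$ be a non-empty finite set containing~$V_X$ and all the points of valence different from~$2$.

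Each component of $\Gamma\setminus T$ is an ascending segment or lies in~$\Gamma_X$. In the first case, $u_i$ is convex on it by subharmonicity. In the second case, $u_i=h_i$ is piecewise affine on it, and it is convex by Theorem~\ref{thm:minorant}. By Lemma~\ref{lem:mass},
\begin{equation}\label{eq:budget}
\sum_{x\in T}\big(\Delta_\Gamma u_i(x)+iK(x)\big)\le B_i,
\end{equation}
and all the terms are non-negative. In particular, $0\le B_i\le B$. Define the \emph{mass} of a point $x\in\Gamma$ as
\[
\sum_{i=1}^r\big(\Delta_\Gamma u_i(x)+iK(x)\big).
\]
Since $T$ may be enlarged at will, the masses of any finite set of points add up to at most~$B$.

\smallbreak
(i) Take finitely many new end points of $\Gamma(\sF)$, and let $\Gamma$ be the union of~$\Gamma_X$ and the segments joining them to~$\Gamma_X$. Let $x$ be one of them, and let $b$ and~$i$ be given by Lemma~\ref{lem:end}. Since $u_i=h_i$ along~$b$, we have $\Delta_\Gamma u_i(x)=\partial_bh_i(x)\ge1$. So each of these points has mass at least~$1$, and there are at most $B$ of them.

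\smallbreak
(ii) We may now take $\Gamma=\Gamma(\sF)$. Let $E\le B$ be its number of new end points. Since $\Gamma$ is obtained by attaching to~$\Gamma_X$ finite trees with $E$ end points in all, it has at most $E$ new vertices of valence at least~$3$. It remains to count the new vertices~$x$ of valence~$2$. We sort them into three kinds.

\emph{First kind: some $h_i$ with $i\le c(x)$ is not affine at~$x$.} For $i\le c(x)$, we have $u_i=h_i$ near~$x$ on~$\Gamma$. The numbers $\Delta_\Gamma h_i(x)$, for $i\le c(x)$, are thus non-negative and not all zero. By \eqref{eq:half}, their sum lies in $\frac12\Z$. So $x$ has mass at least~$\frac12$. Taking the end points into account, we find at most $2(B-E)$ vertices of this kind.

\emph{Second kind: the function $s=h_{\Gamma,r}$ is not affine at~$x$.} On~$\Gamma$, we have
\[
s=\sum_{j=1}^r\max\big(0,\log(\rho/R_j)\big).
\]
Along a branch~$b$ of~$\Gamma$, this is $h_{c_b}+c_b\log\rho$, so $s$ has integer slopes. The function~$s$ is equal to~$h_r$ on~$\Gamma_X$, and it is locally constant outside~$\Gamma$. By Theorem~\ref{thm:skeleton}, the integer
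\[
n(y)=\Delta_\Gamma s(y)+rK_\Gamma(y)
\]
is non-negative at every $y\in\Gamma$ which is not a new end point. In particular, $s$ is convex on the components of $\Gamma\setminus T$, and Lemma~\ref{lem:mass} gives $\sum_{y\in T}n(y)\le B_r$. At a new end point~$y$ with upper branch~$b$, Lemma~\ref{lem:end} gives
\[
n(y)=\partial_bh_{c_b}(y)+c_b-r\ge1-r.
\]
At a vertex of the second kind, we have $n(x)\ge1$. The number of these vertices is therefore at most $B_r+(r-1)E\le rB$.

\emph{Third kind: the other vertices of valence~$2$.} Near~$x$ on~$\Gamma$, the functions $\log\rho$, $s$ and $\log R_j$ for $j\le c(x)$ are affine. Hence so is
\[
\sum_{j>c(x)}\max\big(0,\log(\rho/R_j)\big).
\]
This function is non-negative and vanishes at~$x$, so it vanishes near~$x$. Thus, for $j>c(x)$ and on each side of~$x$, the radius $R_j$ is either equal to~$\rho$, or over-solvable and constant. As some $\log R_j$ is not affine at~$x$, the point~$x$ lies outside~$\Gamma_X$, and the number of over-solvable indices is not the same on its two sides.

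This number is non-increasing along ascending segments, because an index which is over-solvable at a point is over-solvable at all the points below it. By Lemma~\ref{lem:end}, it is at most $r-1$ just above a new end point. So it changes at most $r-1$ times along the segment joining a new end point to~$\Gamma_X$. There are thus at most $(r-1)E$ vertices of the third kind.

Altogether, the number of new vertices is at most
\[
2E+2(B-E)+rB+(r-1)E\le(2r+1)B.
\]

\smallbreak
(iii) Take $\Gamma=\Gamma(\sF)$ again, so that $\Delta_\Gamma h_i=\Delta h_i$. By the hypothesis and Theorem~\ref{thm:skeleton}, we have $\Delta_\Gamma h_i+iK\ge0$ everywhere. Hence \eqref{eq:budget} holds with $h_i$ in place of~$u_i$. For the masses defined with the~$h_i$, each new end point has mass at least~$1$. By \eqref{eq:half} with $j=r$, each new vertex of valence~$2$ has mass at least~$\frac12$. The number of new vertices is therefore at most $2E+2(B-E)=2B$.
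\end{proof}

For algebraic equations, the bound only depends on the rank, the genus and the polar divisor.

\begin{corollary}\label{cor:algebraic}
Let $P$ be an effective divisor on~$\overline X$, possibly zero, and let $X$ be the complement of its support, with $\kappa\ge0$. Let $\sF$ be a vector bundle of rank~$r$ on~$\overline X$ with a connection whose poles are bounded by~$P$. Then
\[
B\le\frac{r(r+1)}2\,(2g-2+\deg P).
\]
In particular, if $X$ is projective of genus $g\ge1$, then $\Gamma(\sF)$ has at most $r(r+1)(g-1)$ new end points and at most $r(r+1)(2r+1)(g-1)$ new vertices.
\end{corollary}

\begin{proof}
We have $\Irr_i(\sF)\le i(\deg P-e^0)$.
\end{proof}

\begin{remark}
For an elliptic curve, we get $B=0$, so all the radii are constant. This recovers a result of \cite{PP4}.
\end{remark}

\begin{remark}
Let $f$ be a finite morphism of degree $d\ge2$ from a smooth projective curve to~$\overline X$, \'etale over~$X$, where $\overline X\setminus X$ is finite. The equation $f_*\sO$ has regular singularities. It is the direct sum of~$\sO$ and an equation of rank $d-1$, so its controlling graph~$\Gamma$ has at most $\binom d2\kappa$ new end points. If $D'\subset X\setminus\Gamma$ is an open disc of radius~$R$, then the number of connected components of $f^{-1}(D')$ is the number of~$j$ such that $R_j\ge R$ on~$D'$. It depends only on~$R$ and on the point of~$\Gamma$ to which $D'$ retracts. The link between controlling graphs and Temkin's radializing skeleta is established in \cite{BB}.
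\end{remark}

\subsection{Optimality}

We use equations whose rows have very different sizes, so that the partial heights are given by the leading principal minors of the connection matrix.

\begin{lemma}\label{lem:dominant}
Let $x$ be a point of type~2 and radius~$\rho$ of the affine line, and let $M\ge1$. There exists $\eps>0$, depending only on $r$, $M$ and~$\rho$, with the following property. Let $A\in M_r(\sH(x))$ satisfy $|A|\le M$, and assume that its leading principal minors satisfy $|a_j|\ge1/M$. Put $a_0=1$. Let $Q=\diag(q_1,\dots,q_r)$, where $q_j\in k$, $|q_{j+1}|\le\eps|q_j|$ and $|q_r|\ge1/\eps$. Then the spectral radii of $Y'=QAY$ are smaller than~$\rho$ and are, in increasing order,
\[
\omega\,\Big|\frac{a_{j-1}}{q_ja_j}\Big|\qquad(1\le j\le r).
\]
\end{lemma}

\begin{proof}
For small~$\eps$, these numbers are increasing and smaller than~$\rho$. The case $r=1$ is Theorem~\ref{thm:local}~(b). For $r>1$, write $Y=(y,Z)$ with $y$ scalar. Decompose $A$ into blocks $A_{11}=a_1$, $A_{12}$, $A_{21}$, $A_{22}$, and write $Q=\diag(q_1,Q_2)$. For small~$\eps$, the map
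\[
w\longmapsto-a_1^{-1}A_{12}+(q_1a_1)^{-1}\big(w'+wQ_2(A_{21}w+A_{22})\big)
\]
is a contraction of the ball $\{|w|\le M^2\}$ in the space of row vectors. Its fixed point satisfies $w=-a_1^{-1}A_{12}+O(\eps)$. In the variables $\tilde y=y-wZ$ and~$Z$, the system becomes
\[
\tilde y'=(q_1a_1-wQ_2A_{21})\,\tilde y,\qquad Z'=Q_2(A_{22}+A_{21}w)Z+Q_2A_{21}\tilde y.
\]
The first equation has spectral radius $\omega/|q_1a_1|$. Up to $O(\eps)$, the matrix $A_{22}+A_{21}w$ is the Schur complement $A_{22}-A_{21}a_1^{-1}A_{12}$. Its leading principal minors thus have absolute values $|a_{j+1}/a_1|$. We conclude by Theorem~\ref{thm:local}~(b) and induction, with $M^3$ in place of~$M$.
\end{proof}

\begin{theorem}\label{thm:optimal}
Let $P$ and $X$ be as in Corollary~\ref{cor:algebraic}. Assume that the line bundle $\Omega^1_{\overline X}(P)$ has degree $n>0$ and no base points. For every $r\ge1$, there exists a connection on $\sO_{\overline X}^r$, with poles bounded by~$P$, whose controlling graph has exactly
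\[
B=\frac{r(r+1)}2\,n
\]
new end points. In particular, on every smooth projective curve of genus $g\ge2$, the maximal number of new end points in rank~$r$ is $r(r+1)(g-1)$.
\end{theorem}

\begin{proof}
Let $\theta$ be a general $r\times r$ matrix of global sections of $\Omega^1_{\overline X}(P)$. Its $i$-th leading principal minor is a section of a line bundle of degree $in$. In the space of matrices, the leading principal minors define distinct reduced and irreducible hypersurfaces. Since $\Omega^1_{\overline X}(P)$ is generated by its global sections, Bertini's theorem shows that the zeros of the minors of~$\theta$ are simple, are pairwise distinct, and lie in~$X$. There are $n\,r(r+1)/2$ of them in all. Choose pairwise disjoint open discs $D_z\subset X\setminus\Gamma_X$ around these zeros~$z$.

Let $z$ be a zero of the $i$-th minor. On the component of $X\setminus\Gamma_X$ containing~$z$, identified with the open unit disc, write $\theta=A\,dt$. The leading principal minors~$a_j$ of~$A$ are non-zero analytic functions, and $a_i(z)=0$. So we can choose two points of type~2 in~$D_z$ at which $|a_i|$ takes different values.

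Choose $Q$ so that Lemma~\ref{lem:dominant} applies at each of the finitely many points thus selected, and let $\sF$ be given by the connection $d-Q\theta$. At the two points chosen in~$D_z$, we have
\[
h_i=\log|q_1\cdots q_i\,a_i|-i\log\omega.
\]
Hence $h_i$ is not constant on~$D_z$. The graph $\Gamma(\sF)$ therefore meets~$D_z$, and so it has an end point in~$D_z$. This gives at least $n\,r(r+1)/2$ new end points. Theorem~\ref{thm:main} and Corollary~\ref{cor:algebraic} give the opposite inequalities.
\end{proof}

\begin{remark}
The construction works over any algebraically closed non-trivially valued field over which $\overline X$ and~$P$ are defined, in every residue characteristic. It shows that the maximal number of new vertices grows at least quadratically with~$r$, which is the order of the bound in Theorem~\ref{thm:main}~(iii). We do not know whether breaks such as the one in Theorem~\ref{thm:counter} can make it grow cubically, as Theorem~\ref{thm:main}~(ii) allows.
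\end{remark}

\end{document}
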